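# Holomorphic extensions and special metrics for all values of the parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradlow and García-Prada proved that an $\alpha$-stable extension of holomorphic bundles carries a solution of a deformed Hermitian-Einstein equation, provided that $\alpha<0$. We treat all real $\alpha$, in every rank, over polarized manifolds of every dimension. Every $\alpha$-semistable extension has approximate solutions. An extension which is stable for one negative parameter has exact solutions for almost every $\alpha$ in its whole stability interval. An example shows that "almost every" cannot be replaced by "every".

## §1. Introduction

Let
$$0\longrightarrow E_1\longrightarrow E\longrightarrow E_2\longrightarrow 0\tag{e}$$
be an extension of holomorphic bundles over a compact Kähler manifold $(X,\omega)$. A Hermitian metric $H$ on $E$ splits the sequence smoothly, so one can ask that
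$$i\Lambda F_H=\begin{pmatrix}\tau_1&0\\0&\tau_2\end{pmatrix}.\tag{1.1}$$
The topology leaves one free parameter, $\alpha=\tau_1-\tau_2$, and there is a corresponding notion of $\alpha$-stability. The main theorem of Bradlow and García-Prada [BGP, Theorem 3.9], found independently by Daskalopoulos, Uhlenbeck and Wentworth [DUW], solves (1.1) on $\alpha$-stable extensions when $\alpha<0$.

This theorem has been extended to filtrations [AG], to Higgs extensions [BG], to Kähler fibrations [M], and most recently to principal bundles with parabolic structure group [GR]. Each version keeps a sign condition on the parameters, which makes the Donaldson functional convex. The equation and the stability condition both make sense for $\alpha>0$, however, and the stability interval contains positive values whenever $E$ is a stable bundle.

In this paper we drop the sign condition. We assume that $(X,\omega)$ is *polarized*, i.e. that $[\omega]$ is a positive multiple of an ample class. On a Riemann surface this is automatic. There are three results.

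1. For every real $\alpha$, an $\alpha$-semistable extension has metrics which satisfy (1.1) up to an arbitrarily small error in $C^0$ (Theorem 4.1).
2. If the extension satisfies the hypothesis of [BGP] for one value of the parameter, then (1.1) has a smooth solution for almost every $\alpha$ for which it is $\alpha$-semistable (Theorem 4.2).
3. On a polarized abelian surface there is an $\alpha$-stable extension, with $\alpha>0$ and $E$ stable, for which (1.1) has no solution (Theorem 5.3).

Thus the theorem of [BGP] becomes false if the hypothesis $\alpha<0$ is simply deleted, and the exceptional set in (2) can be non-empty. We do not prove (1) and (2) for non-polarized Kähler manifolds.

For $\alpha>0$ the functional is a difference of convex functionals, and we use a min-max argument. In §2 and §3 we compare its low sublevel sets with those of its restriction to a fixed finite dimensional space of algebraic metrics. Semistability forces the latter sets to have Euler characteristic zero. They are therefore empty or non-contractible, and both cases give a finite min-max value.

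*Remark.* For $\alpha=0$, result (1) is known on all compact Kähler manifolds [J]. In rank two on a curve, (1.1) includes the Gauss-Codazzi equations studied in [GU] and [TT], where the borderline $\alpha=0$ corresponds to mean curvature one. Our finite dimensional functionals are of the type occurring in Paul's stability of pairs ([P], see also [BHJ]). In that theory one-parameter subgroups do not detect boundedness from below [PSZ]. Donaldson's functional along rays of algebraic metrics was studied by Hashimoto and Keller [HK]. Proposition 3.1 is in the spirit of Tian's partial $C^0$ estimate, and Proposition 3.4 is a relative of Sullivan's theorem that links in complex varieties have Euler characteristic zero [Su]. The passage from (1) to (2) uses Struwe's monotonicity trick [St].

## §2. Extensions

### §2.1 Stability and the metric equation

Let $X$ be connected, of dimension $n$. Functions are integrated against the volume form normalized to have mass one. We write $K_H=i\Lambda F_H$ and $\Delta=i\Lambda\partial\bar\partial$, and normalize degrees by $\deg E=\int\operatorname{tr}K_H$. Let $r_1,r_2,r$ be the ranks of $E_1,E_2,E$, and let $\mu$ be the slope of $E$. Then $\tau_2=\mu-\alpha r_1/r$. The definition in [BGP, §3.1] can be written as follows.

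**Definition 2.1.** The extension (e) is *$\alpha$-semistable* if
$$\deg F\le\tau_2\operatorname{rk}F+\alpha\operatorname{rk}(F\cap E_1)\tag{2.1.1}$$
for all subsheaves $F\subset E$ with $0<\operatorname{rk}F<r$. It is *$\alpha$-stable* if these inequalities are strict.

The inequalities are affine in $\alpha$, so each condition defines an interval. If $\pi_H$ is the $H$-orthogonal projection onto $E_1$, then (1.1) reads
$$m_\alpha(H):=K_H-\tau_2-\alpha\pi_H=0 .$$

Fix a metric $H_0$ with $\operatorname{tr}K_{H_0}$ constant, and call $H$ *normalized* if $\det H=\det H_0$. Let $M$ be Donaldson's functional, with $M(H_0)=0$, and put
$$I(H)=\int\Big(\log\frac{\det H|_{E_1}}{\det H_0|_{E_1}}-\frac{r_1}{r}\log\frac{\det H}{\det H_0}\Big),\qquad M_\alpha=M-\alpha I .$$
The derivative of $M_\alpha$ along a path of metrics is $\int\operatorname{tr}(H^{-1}\dot H\,m_\alpha(H))$.

We use the standard properties of $M$ from [D] and [S, §5]. It is invariant under constant rescaling and convex along the paths $He^{ts}$. Normalizing $H$ by a conformal factor does not increase $M$, leaves $I$ unchanged, and replaces $m_\alpha(H)$ by its trace-free part.

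**Lemma 2.2.** *For every real $\alpha$, the flow $H^{-1}\dot H=-m_\alpha(H)$ exists for all $t\ge0$ and depends continuously on the initial metric. It satisfies $\frac d{dt}M_\alpha=-\|m_\alpha\|_{L^2}^2$ and*
$$\sup|m_\alpha(H(1))|^2\le C\int_0^1\|m_\alpha(H(t))\|_{L^2}^2\,dt,\tag{2.1.2}$$
*with $C$ independent of the initial metric.*

*Proof.* The flow differs from Donaldson's by a term of order zero, so it is well posed for a short time. We have $\dot\pi_H=\pi_HH^{-1}\dot H(1-\pi_H)$. With $m=m_\alpha(H)$, the usual computation gives
$$(\partial_t-\Delta)|m|^2\le2\alpha\operatorname{tr}\big(m\pi_Hm(1-\pi_H)\big)\le|\alpha|\,|m|^2 .$$
Comparison with the heat kernel gives (2.1.2). On a finite time interval $m$ is bounded, so $H(t)$ converges in $C^0$ and $K_H$ is bounded. By [S, Lemma 6.4], $H(t)$ is then bounded in every $L^p_2$, and parabolic regularity continues the flow. $\square$

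### §2.2 Comparison of metrics

For metrics $G,H$, let $\lambda_\pm(G,H)$ be the largest and smallest eigenvalues of $\log G^{-1}H$, and put
$$d(G,H)=\int(\lambda_+-\lambda_-).$$
This is a pseudo-distance which ignores conformal factors. We have
$$|I(G)-I(H)|\le r\,d(G,H),\qquad M(H)\ge-C_0\,d(H_0,H).\tag{2.2.1}$$
The second inequality follows from convexity, since $m_0(H_0)$ is trace-free. Fix $B\ge\max(C_0,r|\alpha|)$.

**Lemma 2.3.** *There is a constant $C$ such that for every $H$ there is a normalized $H'$ with*
$$\sup|K_{H'}|\le C,\qquad M(H')+B\,d(H,H')\le M(H)+C .$$

*Proof.* Normalize $H$ and run the flow with $\alpha=0$, which preserves the normalization. Put $\ell(t)=\int_0^t\|m_0\|_{L^2}$, so that $d(H,H(t))\le2\ell(t)$. As long as $\|m_0\|_{L^2}\ge2B+1$ we have
$$-C_0\,d(H_0,H)-2B\ell(t)\le M(H(t))\le M(H)-(2B+1)\ell(t).$$
Hence there is a first time $T\ge0$ with $\|m_0\|_{L^2}\le2B+1$, and $M(H(T))+B\,d(H,H(T))\le M(H)$. Since $\|m_0\|_{L^2}$ is non-increasing, (2.1.2) shows that $H'=H(T+1)$ has the required properties. $\square$

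**Definition 2.4.** Put $\Phi_G(H)=M(H)+B\,d(G,H)$. This is bounded below by (2.2.1). The *excess* of $H$ relative to $G$ is
$$\epsilon_G(H)=\Phi_G(H)-\inf\Phi_G .$$

The excess is unchanged when $H$ is multiplied by a constant. Write $H:H'=(H^{-1}+H'^{-1})^{-1}$ for the metric whose dual is the sum of the dual metrics.

**Lemma 2.5.** *For all metrics $G,G',H,H'$:*

1. $\epsilon_G(H:H')\le\epsilon_G(H)+\epsilon_G(H')+2B$;
2. $M_\alpha(H)\le M_\alpha(G)+\epsilon_G(H)-\epsilon_G(G)$;
3. $|\epsilon_G(H)-\epsilon_{G'}(H)|\le2B\,d(G,G')$.

*Proof.* Consider the sequence $0\to E\to E\oplus E\to E\to0$ given by the diagonal and the difference map. The metric $H\oplus H'$ induces $H+H'$ on the subbundle and $H:H'$ on the quotient. Let $A$ be its second fundamental form, which vanishes for $H_0\oplus H_0$. Donaldson's formula for an exact sequence [D, Proposition 7] gives
$$M(H)+M(H')=M(H+H')+M(H:H')+\|A\|_{L^2}^2 .$$

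Let $a_\pm=\lambda_\pm(G,H)$ and $a'_\pm=\lambda_\pm(G,H')$. The logarithms of the eigenvalues of $H+H'$ relative to $G$ lie between $\max(a_-,a'_-)$ and $\max(a_+,a'_+)+\log2$. Those of $H:H'$ lie between $\min(a_-,a'_-)-\log2$ and $\min(a_+,a'_+)$. Therefore
$$\Phi_G(H+H')+\Phi_G(H:H')\le\Phi_G(H)+\Phi_G(H')+2B .$$
This gives (1), because $\epsilon_G(H+H')\ge0$. Part (2) follows from (2.2.1), and part (3) from the triangle inequality. $\square$

## §3. Algebraic metrics

From now on $(X,\omega)$ is polarized. Choose a very ample Hermitian line bundle $L$ whose curvature is a multiple of $\omega$, such that $\mathcal R=\bigoplus_jH^0(L^j)$ is generated in degree one. For large $k$ the space $W_k=H^0(E\otimes L^k)$ generates $E\otimes L^k$, and its dimension is the Hilbert polynomial $P(k)$.

Let $\mathcal B_k$ be the convex cone of positive Hermitian forms on $W_k^*$. A form $b\in\mathcal B_k$ restricts to the fibres of $(E\otimes L^k)^*$. Dualizing and untwisting gives a metric $FS(b)$ on $E$, and
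$$FS(b+b')=FS(b):FS(b'),\qquad FS(tb)=t^{-1}FS(b).\tag{3.0.1}$$

### §3.1 Approximation at a fixed level

**Proposition 3.1.** *Given $B$, there are $k$ and $C$ such that for every metric $H$ there is $b\in\mathcal B_k$ with*
$$M(FS(b))+B\,d(H,FS(b))\le M(H)+C .$$

*Proof.* By Lemma 2.3 we may assume that $H$ is normalized and that $|K_H|$ is bounded by a fixed constant. All estimates below are uniform among such metrics.

Let $b$ be dual to the $L^2$ product on $W_k$, let $(s_i)$ be an orthonormal basis, and put $\Pi_k=\sum\langle\cdot,s_i\rangle s_i\in\Omega^0(\operatorname{End}E)$. Then
$$FS(b)=H\Pi_k^{-1},\qquad\det\Pi_k=\sum_{i_1<\dots<i_r}|s_{i_1}\wedge\dots\wedge s_{i_r}|^2 .$$
The last norms are taken in a fixed metric on $\det E\otimes L^{rk}$.

*Step 1: the determinant does not collapse.* We claim that
$$\Pi_k\le(1+o(1))\,P(k)/r\qquad(k\to\infty).\tag{3.1.1}$$
Near $x\in X$ choose coordinates and a frame $l$ of $L$ with $-\log|l|^2=|z|^2+O(|z|^3)$. Write $s\in W_k$ as $\sigma\otimes l^k$. Since $\Delta\log|\sigma|_H^2\ge-C$, the function $e^{C'|z|^2}|\sigma|_H^2$ is subharmonic on a fixed ball. Its mean over a small geodesic sphere of radius $\rho$ is at least $(1-O(\rho))|\sigma(x)|^2$. Integrating over $\rho\le k^{-2/5}$ against the Gaussian weight gives
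$$\|s\|_{L^2}^2\ge(1-o(1))\frac{n!}{k^n\,c_1(L)^n}\,|s(x)|^2,$$
which is (3.1.1).

Since $\int\operatorname{tr}\Pi_k=P(k)$, there is a point where $\operatorname{tr}\Pi_k\ge P(k)$. For large $k$, all eigenvalues at that point are at least $P(k)/2r$. Thus there is $k_0$ such that
$$\Pi_k\le C_k,\qquad\sup\det\Pi_k\ge1\qquad(k\ge k_0).\tag{3.1.2}$$

*Step 2: limits have no base divisor.* Choose orthonormal bases of all the $W_k$, $k\ge k_0$. Record in these bases the multiplication maps $\mathcal R_j\otimes W_k\to W_{k+j}$, and the wedge products of $r$ sections with values in $\mathcal D=\bigoplus_{k\ge0}H^0(\det E\otimes L^k)$. Each of these maps is bounded independently of $H$. The closure $\mathcal K$ of the set of all such data is therefore compact in the product topology.

A point of $\mathcal K$ is a graded $\mathcal R$-module $\mathcal W$ with $\dim\mathcal W_k=P(k)$, together with an alternating $\mathcal R$-multilinear map $\delta:\mathcal W^r\to\mathcal D$. By (3.1.2) there are $e_1,\dots,e_r\in\mathcal W_{k_0}$ with $\delta(e_1,\dots,e_r)\ne0$.

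Multiplication by a non-zero $a\in\mathcal R_j$ is injective on $\mathcal W$. Indeed, sections in $W_k$ satisfy $\sup|s|^2\le C_k\|s\|_{L^2}^2$, and the set where $|a|$ is small has small measure. So $\|as\|_{L^2}\ge c(a,k)\|s\|_{L^2}$ with $c(a,k)>0$, and this passes to the limit.

The $e_i$ are independent over $\mathcal R$, and the growth of $P$ allows at most $r$ independent elements. It follows that
$$v\longmapsto\big(\delta(e_1,\dots,e_{i-1},v,e_{i+1},\dots,e_r)\big)_{i=1}^r$$
embeds $\mathcal W$ in $\mathcal D^r$. Hence $\mathcal W$ is finitely generated, and defines a torsion-free sheaf $F$ of rank $r$ with Hilbert polynomial $P$. The non-zero map $\det F\to\det E$ induced by $\delta$ is an isomorphism, because the two degrees agree.

Let $Z_k\subset X$ be the common zero set of $\delta(\mathcal W_k^r)$. Once $\mathcal W_k$ generates $F\otimes L^k$, this set lies in the singular set of $F$, so $\operatorname{codim}Z_k\ge2$. For each $k$ this last condition is open on $\mathcal K$. Also $Z_{k+1}\subset Z_k$, since $L$ has no base points. By compactness, one $k$ works at every point of $\mathcal K$. Fix this $k$.

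*Step 3: the estimate.* Put $\psi=\log\det\Pi_k$ and $T=\theta+i\partial\bar\partial\psi$, where $\theta$ is the curvature form of the fixed metric on $\det E\otimes L^{rk}$. Then $T\ge0$, so (3.1.2) gives $\psi\le C$ and $\|\psi\|_{L^1}\le C$. The endomorphism $s=-\log\Pi_k$ is bounded below and has trace $-\psi$. Hence $|s|\le C(C-\psi)$, and $d(H,FS(b))$ is bounded.

The mean curvature of the quotient metric on $E\otimes L^k$ is semipositive, has trace $\Lambda T$, and differs from $m_0(FS(b))$ by a fixed constant. By convexity,
$$M(FS(b))-M(H)\le\int\operatorname{tr}\big(s\,m_0(FS(b))\big)\le C\int(C-\psi)(\Lambda T+1).$$
It remains to bound $\int_X\psi\,T\wedge\omega^{n-1}$, and it is enough to do so near each point of $\mathcal K$.

If $n=1$ then $Z_k$ is empty and $\psi$ is bounded. Otherwise embed $X$ by $L$ and choose a linear subspace of codimension $n-1$ which misses $Z_k$. Smoothly averaging its nearby translates gives a closed form $\Omega$ supported away from $Z_k$. After scaling, $\omega^{n-1}=\Omega+i\partial\bar\partial\Gamma$ for a smooth form $\Gamma$. Then
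$$\int_X\psi\,T\wedge\omega^{n-1}=\int_X\psi\,T\wedge\Omega+\int_X(T-\theta)\wedge T\wedge\Gamma .$$
For data near the given point, $\psi$ is uniformly bounded on the support of $\Omega$. The positive forms $T$ and $T^2$ have fixed masses. So both terms are bounded. $\square$

### §3.2 The restricted functional

Keep this $k$, and write $\mathcal B=\mathcal B_k$, $N=P(k)$ and $f_\alpha=M_\alpha\circ FS$. We also regard $f_\alpha$ as a function of $g\in GL(N,\mathbb C)$, through $b=g^*g$.

**Lemma 3.2.** *There are finitely many real numbers $a_i$ and non-zero vectors $v_i$, in rational representations of $GL(N,\mathbb C)$ with unitarily invariant norms, such that*
$$f_\alpha(g)=\sum_ia_i\log\|gv_i\|+O(1).\tag{3.2.1}$$

*Proof.* We use the following standard fact. On a finite dimensional space of real analytic sections of a bundle over a compact connected manifold, $\int\log|\sigma|-\log\|\sigma\|$ is bounded for $\sigma\ne0$.

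Apply it to the Plücker sections of the subbundles $(E\otimes L^k)^*$ and $(E_2\otimes L^k)^*$ of $X\times W_k^*$. It shows that the integrated logarithms of the determinants of the metrics on $E$ and $E_2$ have the form (3.2.1). Hence so does $I\circ FS$.

Twisting by $L^k$ does not change $M$. Up to a determinant term, $M\circ FS$ is thus a multiple of $\int_XR_2(g)\wedge\omega^{n-1}$. Here $R_2(g)$ is the Bott-Chern form of $\mathrm{ch}_2$ for the metrics pulled back by $g\varphi$ and $\varphi$, where $\varphi:X\to\mathrm{Gr}(r,W_k^*)$ is the classifying map.

Embed $X$ in $\mathbb P^q$ by $L$. Replacing $\omega$ by the cohomologous multiple of the Fubini-Study form changes the integral by
$$\int_X\big((g\varphi)^*\mathrm{ch}_2-\varphi^*\mathrm{ch}_2\big)\wedge\Gamma$$
for a fixed form $\Gamma$. This is bounded, since the graphs of the maps $g\varphi$ all have the same volume. Call the new integral $\widetilde M(g)$.

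Put $Y=\mathrm{Gr}(r,W_k^*)\times\mathbb P^q$ and $\mathbf G=GL(N)\times GL(q+1)$, with maximal compact subgroup $\mathbf U$. The action on $X\subset Y$ gives a submersion $\mathbf a:\mathbf G\times X\to Y$. Along the first factor of $\mathbf G$, the form $i\partial\bar\partial\widetilde M$ is the fibre integral of $\mathbf a^*\Theta$, for a $\mathbf U$-invariant $(n+1,n+1)$-form $\Theta$ on $Y$.

Invariant forms on the symmetric space $Y$ are determined by their cohomology classes. So $\Theta$ is a real combination of the $\mathbf U$-averages of Schubert cycles $Y_j$. The push-forward of $\mathbf a^*[Y_j]$ to $\mathbf G$ is an effective divisor, possibly zero, and is therefore the divisor of a regular function $Q_j$. By the Poincaré-Lelong formula, $\widetilde M$ differs by a pluriharmonic function from a combination of the functions
$$\int_{\mathbf U}\log|Q_j(\kappa g)|\,d\kappa=\log\|Q_j(\,\cdot\,g)\|+O(1).$$
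The right translates of $Q_j$ span a finite dimensional rational representation. The pluriharmonic difference is $U(N)$-invariant, so it has the form $c\log|\det g|+c'$. $\square$

Semistability enters only through the next lemma, which should be compared with [HK] and [S, §5].

**Lemma 3.3.** *If (e) is $\alpha$-semistable, then $\lim_{t\to\infty}t^{-1}f_\alpha(e^{t\xi}g)\ge0$ for every $g$ and every real diagonal matrix $\xi$.*

*Proof.* The limit exists by Lemma 3.2. The corresponding metrics $H_t$ are quotients of metrics on $W_k$ for which a fixed basis $(s_i)$ is orthogonal, with $|s_i|^2=e^{\lambda_it}$. Saturating the subsheaves generated by $\{s_i:\lambda_i\le w\}$ and untwisting gives a filtration $0=F_0\subset F_1\subset\dots\subset F_l=E$, with jumps at $w_1<\dots<w_l$.

Let $p_j$ be the $H_0$-orthogonal projection onto $F_j$, and put $u=\sum w_j(p_j-p_{j-1})$. At a general point of $X$, the metrics $H_t$ and $H_0e^{tu}$ are uniformly equivalent for $t\ge0$. Write $H_t=H_0e^{tu_t}$. The $u_t$ are uniformly bounded for $t\ge1$, and they converge to $u$ almost everywhere, by operator monotonicity of the logarithm. Dominated convergence gives
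$$\lim\frac{I(H_t)}t=\sum_{j<l}(w_{j+1}-w_j)\Big(\frac{r_1}r\operatorname{rk}F_j-\operatorname{rk}(F_j\cap E_1)\Big).\tag{3.2.2}$$

For $M$ we use the formula of [S, §5],
$$M(H_0e^s)=\int\operatorname{tr}(s\,m_0(H_0))+\int\langle\Psi(s)\bar\partial s,\bar\partial s\rangle .$$
Here $\Psi(s)$ acts by the positive function $(e^x-x-1)/x^2$ of the differences $x$ of eigenvalues of $s$. The formula makes sense for bounded $s\in L^2_1$. It controls the $L^2_1$ norm on uniformly bounded sets, and is lower semicontinuous under bounded convergence almost everywhere. By convexity, for each $T>0$,
$$\liminf_t\frac{M(H_t)}t\ge\liminf_t\frac{M(H_0e^{Tu_t})}T\ge\frac{M(H_0e^{Tu})}T .$$
By the Chern-Weil formula $\deg F_j=\int\operatorname{tr}(p_jK_{H_0})-\|\bar\partial p_j\|_{L^2}^2$, the right side tends to
$$\sum_{j<l}(w_{j+1}-w_j)(\mu\operatorname{rk}F_j-\deg F_j)$$
as $T\to\infty$. Subtract $\alpha$ times (3.2.2) and use (2.1.1). $\square$

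### §3.3 Low sublevel sets

**Proposition 3.4.** *Let $f=\sum a_i\log\|gv_i\|$ be a function on $\mathcal B$ such that $\lim t^{-1}f(e^{t\xi}g)\ge0$ for all $g$ and all real diagonal $\xi$. Then there is $R_0$ with the following properties. For $R\ge R_0$ the inclusion $\{f<-R\}\subset\{f<-R_0\}$ is a homotopy equivalence. These sets have the homotopy type of a finite complex, possibly empty, of dimension at most $\dim\mathcal B$ and of Euler characteristic zero.*

*Proof.* All sets and functions below are definable in the o-minimal structure $\mathbb R_{\exp}$ [W]. We use triangulation, generic triviality of definable maps, and the additivity and Fubini property of the Euler characteristic with compact supports, $\chi_c$ [vdD]. The first two give every assertion except the value of the Euler characteristic.

For a continuous definable function $h$, write $\chi_\infty(h)=\chi(\{h<-R\})$ for large $R$. If $h-h'$ is bounded, the sublevel sets of $h$ and $h'$ interleave, so $\chi_\infty(h)=\chi_\infty(h')$.

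Identify $\mathcal B$ with $\mathbb R^N\times U$ by $g=e^\xi u$, where $U$ is the upper unitriangular group. Decomposing the $v_i$ into weight components gives
$$f=\sum_ia_i\max_j\big(\langle w_{ij},\xi\rangle+\log|p_{ij}(u)|\big)+O(1),$$
with polynomials $p_{ij}$. Partition $U$ into finitely many smooth connected locally closed subvarieties $Y$, on each of which every $p_{ij}$ is identically zero or nowhere zero. Since $Y$ has even real dimension, Poincaré duality gives $\chi=(-1)^N\chi_c$ for definable open subsets of $\mathbb R^N\times Y$. The same holds for $U$. Hence
$$\chi_\infty(f)=\sum_Y\chi_\infty(f|_{\mathbb R^N\times Y}).$$

Fix $Y$ and a smooth projective compactification with simple normal crossing boundary $\bigcup D_j$. Let $\rho_j$ be the norm of the canonical section of $\mathcal O(D_j)$ in a smooth semialgebraic metric. For a small $\varepsilon>0$ put $x_j=\max(0,\log(\varepsilon/\rho_j))$. A nowhere zero regular function $p$ on $Y$ satisfies $\log|p|=-\sum\operatorname{ord}_{D_j}(p)\,x_j+O(1)$. Thus on $\mathbb R^N\times Y$,
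$$f=\phi(\xi,x(u))+O(1),$$
where $\phi$ is piecewise linear and positively homogeneous. The hypothesis says that $\phi(\xi,0)\ge0$. The set $\{\phi(\xi,x(u))<-R\}$ therefore lies over $x\ne0$. By the Fubini property, it suffices to show that every fibre of $u\mapsto x(u)$ over a non-zero point has Euler characteristic zero.

Such a fibre is a compact set
$$\{\rho_j=\varepsilon_j\text{ for }j\in J,\quad\rho_j\ge\varepsilon\text{ for }j\notin J\},$$
where $J\ne\emptyset$ and $0<\varepsilon_j<\varepsilon$. Take $j_0\in J$. Cover $D_{j_0}$ by finitely many charts with smooth complex coordinates $\zeta$, in each of which every $\rho_j$ is either the modulus $|\zeta_j|$ of a coordinate or bounded away from zero. These charts are chosen before $\varepsilon$.

Patch the rotation fields $\partial/\partial\arg\zeta_{j_0}$ by a partition of unity. For small $\varepsilon$ the resulting field preserves each $\rho_j$ wherever $\rho_j\le2\varepsilon$, so its flow preserves the fibre. It has no zero on the fibre, since it increases $\arg\zeta_{j_0}$ at the rate $1+O(\varepsilon)$ in every chart. The Lefschetz fixed point theorem completes the proof. $\square$

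The next result transfers this information to the space $\operatorname{Met}(E)$ of all smooth metrics. For a finite complex $\Sigma$, let $\widehat\Sigma$ be the cone on it. The cone on the empty set is a point.

**Proposition 3.5.** *There is a constant $C_1$ with the following property. Let $\dim\Sigma\le\dim\mathcal B$, let $\gamma_0:\Sigma\to\mathcal B$ be continuous, and let $\gamma:\widehat\Sigma\to\operatorname{Met}(E)$ be a continuous extension of $FS\circ\gamma_0$. Then $\gamma_0$ has a continuous extension $\gamma':\widehat\Sigma\to\mathcal B$ with*
$$\max f_\alpha\circ\gamma'\le\max M_\alpha\circ\gamma+C_1 .$$

*Proof.* Subdivide $\widehat\Sigma$ so that the image of each simplex has $d$-diameter at most one. For each vertex $v$, apply Proposition 3.1 to a metric of excess at most one relative to $\gamma(v)$. This gives $b_v\in\mathcal B$ with $\epsilon_{\gamma(v)}(FS(b_v))\le C+1$. Extend $v\mapsto b_v$ affinely over each simplex to a map $b:\widehat\Sigma\to\mathcal B$.

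A simplex has at most $\dim\mathcal B+2$ vertices. By (3.0.1) and Lemma 2.5(1),(3), we have $\epsilon_{\gamma(p)}(FS(b(p)))\le C'$ for all $p$, with $C'$ independent of $\Sigma$ and $\gamma$. For $p\in\Sigma$ and $0\le t\le1$, Lemma 2.5(1) also gives
$$\epsilon_{\gamma(p)}\big(FS((1-t)\gamma_0(p)+tb(p))\big)\le\epsilon_{\gamma(p)}(\gamma(p))+C'+2B .$$
Define $\gamma'$ by attaching this homotopy to $b$ as a collar. Lemma 2.5(2) gives the estimate. $\square$

## §4. Hitchin-Kobayashi correspondence

### §4.1 Approximate solutions

**Theorem 4.1.** *Let $(X,\omega)$ be polarized, let $\alpha$ be any real number, and let (e) be $\alpha$-semistable. Then for every $\varepsilon>0$ there is a smooth metric $H$ on $E$ with*
$$\sup_X\left|\,i\Lambda F_H-\begin{pmatrix}\tau_1&0\\0&\tau_2\end{pmatrix}\right|_H<\varepsilon .$$

*Proof.* Write $|f_\alpha-f|\le C_2$, with $f$ the sum in (3.2.1). By Lemma 3.3, Proposition 3.4 applies to $f$. Take $R>R_0+C_1+2C_2$ and a homotopy equivalence $\gamma_0:\Sigma\to\{f<-R\}$ with $\Sigma$ finite and $\dim\Sigma\le\dim\mathcal B$. Define
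$$c(\alpha)=\inf_\gamma\max_{\widehat\Sigma}M_\alpha\circ\gamma,\tag{4.1.1}$$
where $\gamma$ runs over the continuous extensions of $FS\circ\gamma_0$.

No extension of $\gamma_0$ maps $\widehat\Sigma$ into $\{f<-R_0\}$. Otherwise that set would be contractible, and would have Euler characteristic one. Proposition 3.5 therefore gives
$$c(\alpha)\ge-R_0-C_1-C_2>\max_\Sigma f_\alpha\circ\gamma_0,\tag{4.1.2}$$
where the maximum over the empty set is $-\infty$.

Take $\gamma_j$ with $\max M_\alpha\circ\gamma_j\to c(\alpha)$. Apply the flow of Lemma 2.2 to $\gamma_j$ for time one, and attach the flow lines from $\Sigma$ as a collar. This is again a competitor in (4.1.1), and on the collar $M_\alpha<c(\alpha)$. So there is a flow line $H_j(t)$, starting in the image of $\gamma_j$, with
$$c(\alpha)\le M_\alpha(H_j(1))\le M_\alpha(H_j(0))\le c(\alpha)+o(1).\tag{4.1.3}$$
Hence $\int_0^1\|m_\alpha(H_j(t))\|_{L^2}^2\,dt\to0$, and $\sup|m_\alpha(H_j(1))|\to0$ by (2.1.2). $\square$

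### §4.2 Exact solutions

We recall what is known when $\beta<0$ and (e) is $\beta$-stable ([BGP, Theorem 3.9, Propositions 3.11 and 3.14]; see also [BG, §5.2]). The functional $M_\beta$ is convex and has a critical point, so it is bounded below. Moreover, on normalized metrics $H=H_0e^s$ satisfying a given bound on $\sup|K_H|$, there is an estimate
$$\sup|s|\le C\,M_\beta(H)+C' .\tag{4.2.1}$$

**Theorem 4.2.** *Let $(X,\omega)$ be polarized, and suppose that (e) is $\beta$-stable for some $\beta<0$. This holds, for example, if $E$ is stable. Then (1.1) has a smooth solution for Lebesgue almost every $\alpha\in\mathbb R$ for which (e) is $\alpha$-semistable.*

*Proof.* Degrees lie in a discrete set and ranks in a finite set, so stability is an open condition on the parameter. This justifies the statement about stable $E$. At negative interior points of the semistability interval the extension is stable, and [BGP] applies. So it is enough to consider $\alpha>\beta$.

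Add a constant to $M$ so that $M_\beta\ge0$, and put $\lambda=1/(\alpha-\beta)$. Then
$$\lambda M_\alpha=\lambda M_\beta-I .$$
For fixed $(k,\Sigma,\gamma_0)$, define $c(\alpha)\in[-\infty,\infty)$ by (4.1.1) for all $\alpha>\beta$. The function $\lambda c(\alpha)$ is non-decreasing in $\lambda$. At almost every point where it is finite, it is therefore finite nearby and differentiable.

In the proof of Theorem 4.1 we may take $B$ to be an integer, and $\gamma_0$ to lie in a fixed countable dense set of maps $\Sigma\to\mathcal B_k$. Only countably many triples $(k,\Sigma,\gamma_0)$ then occur. So for almost every semistable $\alpha>\beta$ there is a triple for which (4.1.2) holds and $\lambda c$ is differentiable at $\lambda$. Fix such an $\alpha$ and such a triple.

Let $\delta_j\downarrow0$, and choose $\gamma_j$ nearly optimal for the parameter $\lambda+\delta_j$. By differentiability we can arrange that
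$$\max\,(\lambda M_\alpha+\delta_jM_\beta)\circ\gamma_j\le\lambda c(\alpha)+C\delta_j .$$
In particular $\max M_\alpha\circ\gamma_j\to c(\alpha)$, and we obtain flow lines as in (4.1.3). Since $M_\alpha(H_j(0))\ge c(\alpha)$, the last inequality gives $M_\beta(H_j(0))\le C$. Both $M_\alpha$ and $I$ change by $o(1)$ along these flow lines, so $M_\beta(H_j(1))\le C+o(1)$.

Normalize the metrics $H_j(1)$. They still satisfy $\sup|m_\alpha|\to0$ and the bound on $M_\beta$, so they are bounded in $C^0$ by (4.2.1). Since their mean curvatures are bounded, a subsequence converges in $C^0$ and weakly in $L^p_2$, as in [S, §§6–7]. The limit solves (1.1), and is smooth by elliptic regularity. $\square$

*Remark.* These theorems have no converse for $\alpha>0$. On a flat elliptic curve, constant diagonal metrics on the non-split extension of $\mathcal O$ by $\mathcal O$ give $K_H=\operatorname{diag}(a,-a)$ for every $a>0$. The subsheaf $\mathcal O(-p)$ of the quotient lifts to $E$, and violates (2.1.1) when $\alpha=2a$ is large. Thus the implication from existence to stability in [BGP, Proposition 3.8] also needs a sign condition.

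## §5. An example

We first construct a finite dimensional functional whose critical points all lie on the boundary of a partial compactification. We then realize it by bundles close to a direct sum of line bundles.

### §5.1 A finite dimensional model

Consider a quiver with a central vertex $c$, sinks $0,1,\dots,m$ and sources $1',\dots,m'$, where $m\ge1$. There are three arrows from each source to $c$, and three from $c$ to each sink. Put $\nu=1/(9m+3)$, and assign spaces and weights as follows.

| vertex $v$ | $i'$ | $c$ | $0$ | $i\ge1$ |
|---|---|---|---|---|
| space $V_v$ | $\mathbb C$ | $\mathbb C^3$ | $\mathbb C^3$ | $(\mathbb C^3)^3$ |
| weight $n_v$ | $-2$ | $-1$ | $\nu$ | $\nu$ |

Let $e_0,e_1,e_2$ be the standard basis of $\mathbb C^3$. Given positive Hermitian $3\times3$ matrices $B_i,B'_i$, let $b_{ij},b'_{ij}$ be the columns of their positive square roots. Define a representation $y$ and lines $S_v$ at the sinks:

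- the arrows $i'\to c$ are the three vectors $b_{ij}$;
- the arrows $c\to0$ are $1$, $e_0e_1^*$, $e_0e_2^*$, and $S_0=\mathbb Ce_0$;
- the arrows $c\to i$ are the three inclusions, and $S_i$ is spanned by $(b'_{ij})_j$.

Put $S=\bigoplus S_v$. For Hermitian metrics $h=(h_v)$ on the $V_v$, define
$$f(h)=|y|_h^2-\sum_vn_v\log\det h_v-2\log\det(h|_S).$$
Since $\sum n_v\dim V_v+2\dim S=0$, this is invariant under a common rescaling. Its gradient is
$$\mathbf m(h)=\sum_a[y_a,y_a^*]-\bigoplus_vn_v-2\pi_S .$$

Let $\mathbf G=\prod GL(V_v)$. A function $\psi$ of a representation and of lines at the sinks is called *invariant* if it is invariant under $\prod U(V_v)$. It then defines a function of $h=g^*g$, namely $\psi(g\cdot y,gS)$.

**Proposition 5.1.** *There are $m$, a number $\delta_0>0$, and a smooth family of data $(y,S)$ as above, parametrized by $\lambda$ in the closed unit ball of $\mathbb C^3$, with the following property. Let $\psi^t$ be smooth invariant functions which are defined on any given compact set for small $t$, and tend to zero there in $C^\infty$ as $t\to0$. Then for every small $t$ there is a $\lambda$ for which $f+\psi^t$ has no critical point with $|\mathbf m(h)|\le\delta_0$.*

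*Proof. Step 1: coordinates.* After rescaling, $h_c=g_c^*g_c$ with
$$g_c=\operatorname{diag}(1,P^{-1/2})\,u,\qquad u=1+e_0(z_1e_1^*+z_2e_2^*)/z_0 .$$
Here $P$ is a positive $2\times2$ matrix and $z\in\mathbb P^2\setminus\{z_0=0\}$. Put
$$g_0=\operatorname{diag}\big((1+\operatorname{tr}P)^{-1/2},P^{-1/2}\big)\,u,\qquad g_i=g_c\oplus g_c\oplus g_c .$$
At each sink $v$ we have $(g_v^*g_v)^{-1}=\sum_{a:c\to v}y_ah_c^{-1}y_a^*$, with standard adjoints. Write $h_v=g_v^*k_vg_v$ at the sinks, and $h_{i'}=k_{i'}^{-1}\operatorname{tr}(g_cB_ig_c^*)$ at the sources.

For a Hermitian matrix $Q$ with lower $2\times2$ block $Q''$, set
$$Q^P(z)=zQz^*+|z_0|^2\operatorname{tr}(P^{-1}Q'')=|z_0|^2\operatorname{tr}(g_cQg_c^*).$$
Substitution gives $f=F(P,z)+\sum_{v\ne c}q_v$ up to a constant, where
$$F=(2+\nu)\log(1+\operatorname{tr}P)-\tfrac23\log\det P+2\sum_{i=1}^m\log\frac{B_i^P(z)}{B_i'^P(z)} .\tag{5.1.1}$$
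At a source, $q_v=k_v-2\log k_v$. At a sink,
$$q_v=\operatorname{tr}k_v-\nu\log\det k_v-2\log(\sigma_v^*k_v\sigma_v),$$
with $\sigma_v$ a unit vector in $g_vS_v$.

Each $q_v$ has positive definite Hessian in $k_v$. Its critical point is $k_v=2$ at a source and $k_v=\nu+2\sigma_v\sigma_v^*$ at a sink, and its critical value is constant. So the critical points of $f$ correspond to those of $F$, and the correspondence preserves non-degeneracy.

*Step 2: partial compactification.* Let $\mathcal Y$ be the manifold of all $(P,z,k)$ with $z\in\mathbb P^2$. The matrix $z_0g_c$ is linear in $z$ and non-zero for $z\ne0$. Since $B_i$ and $B'_i$ are positive, $F$ and the lines $g_vS_v$ extend smoothly to $\mathcal Y$. So does $f$, and the last assertion of Step 1 holds on $\mathcal Y$.

Express the arrows in the $h$-unitary frames given by $g_c$, $k_v^{1/2}g_v$ and $h_{i'}^{1/2}$. The arrows leaving $c$ do not depend on $z$, because $u$ commutes with $e_0e_1^*$ and $e_0e_2^*$. The arrows $i'\to c$ become
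$$k_{i'}^{1/2}\,g_cb_{ij}\big/\operatorname{tr}(g_cB_ig_c^*)^{1/2}.$$
These extend smoothly across $z_0=0$ in each chart, after multiplication by the unit scalar $z_0/|z_0|$. Thus every smooth invariant function extends smoothly to $\mathcal Y$, and $\psi^t\to0$ in $C^\infty$ on its compact subsets.

*Step 3: choice of the data.* Choose a smooth family $\phi_\lambda$ of Morse functions on $\mathbb P^2$ whose only critical points are $[\lambda_j:1:j]$, $j=1,2,3$. Such a family is obtained by moving a standard Morse function by diffeomorphisms.

Write $Q^1$ for $Q^P$ with $P$ the identity. The functions $Q^1/B^1$, with $B$ positive and $Q$ Hermitian, span a dense subspace of $C^\infty(\mathbb P^2,\mathbb R)$. Indeed, differentiating in $B$ shows that the closure contains all products $Q_1^1\cdots Q_l^1/(B^1)^l$. These span the polynomials in the coordinates of an embedding $\mathbb P^2\subset\mathbb R^9$.

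Using a partition of unity in $\lambda$, we can therefore choose fixed $B_i$ and smooth $Q_i(\lambda)$ such that $\sum_iQ_i(\lambda)^1/B_i^1$ is as close as we wish to $\phi_\lambda$ in $C^2$, uniformly in $\lambda$. Put $B'_i=B_i-\varepsilon Q_i(\lambda)$. The last term of (5.1.1) becomes
$$2\varepsilon\sum_iQ_i(\lambda)^P/B_i^P+O(\varepsilon^2).$$

The derivative of $F$ in the direction $P^{1/2}\xi P^{1/2}$ is the pairing of $\xi$ with
$$(2+\nu)\frac P{1+\operatorname{tr}P}-\frac23+O(\varepsilon).\tag{5.1.2}$$
The error is uniform in $(P,z)$, because $(1-C\varepsilon)B_i\le B'_i\le(1+C\varepsilon)B_i$. For $\varepsilon=0$, (5.1.2) has a unique zero $P_*=2/(2+3\nu)$, which is non-degenerate. Adding indices with $Q_i=0$ makes $m$ large and $P_*$ as close to the identity as we wish.

Now fix a small $\varepsilon>0$, and apply the implicit function theorem to $(\partial_PF,\varepsilon^{-1}\partial_zF)$. It shows that $f$ has exactly three critical points on $\mathcal Y$, all non-degenerate. Their coordinates $z_0/z_1$ form a vector $\zeta(\lambda)\in\mathbb C^3$ with $|\zeta(\lambda)-\lambda|<1/2$.

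*Step 4: conclusion.* In the unitary frames, the component of $\mathbf m(h)$ is $2-k_v$ at a source and $k_v-\nu-2\pi_{S_v}$ at a sink. If $|\mathbf m(h)|\le\delta_0$ and $\delta_0$ is small, each $k_v$ is therefore within $O(\delta_0)$ of its critical point. Varying the lower block of $g_c$, with the $k_v$ fixed, then shows that (5.1.2) is $O(\delta_0)$. So all such $h$ lie in a fixed compact set $\mathcal Y_0\subset\mathcal Y$. We take $\mathcal Y_0$ to contain the three critical points in its interior for all $\lambda$.

For small $t$, the function $f+\psi^t$ also has exactly three critical points in $\mathcal Y_0$. Their coordinates $\zeta^t(\lambda)$ are continuous in $\lambda$ and satisfy $|\zeta^t(\lambda)-\lambda|<1$. Brouwer's theorem, applied to $\lambda\mapsto\lambda-\zeta^t(\lambda)$, gives a $\lambda$ with $\zeta^t(\lambda)=0$. All three points then lie on $z_0=0$, and so none of them is a metric. $\square$

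### §5.2 The extensions

Let $X$ be the product of two elliptic curves, with flat area forms $\omega_1,\omega_2$ of area $2\pi$. Put $D=18m+6$ and
$$\omega(t)=(1+t^2/D)^{-1}\omega_1+\omega_2 .$$
This is a polarization when $t$ is rational. Choose pairwise non-isomorphic line bundles $L_v$, each an exterior product of bidegree $(-Dn_v,Dn_v)$, with metrics of constant curvature. Their mean curvatures are $-n_vt^2$, and $H^0(\operatorname{Hom}(L_v,L_w))=0$ for $v\ne w$.

For an arrow $v\to w$, the bundle $\operatorname{Hom}(L_v,L_w)$ has bidegree $(-l,l)$ with $l\ge D$. Its harmonic $(0,1)$-forms make up a space of dimension $l^2$, independent of $t$, and they are all multiples of the antiholomorphic differential of the first curve. Assign three orthonormal ones $\eta_a$ to the three arrows, depending on $t$ only by a scalar factor. All products of the $\eta_a$ vanish. So every representation $x$ defines a holomorphic bundle
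$$E_x=\Big(\bigoplus_vV_v\otimes L_v,\ \bar\partial_0+\sum_ax_a\otimes\eta_a\Big),$$
with holomorphic subbundle $E_1=\bigoplus S_v\otimes L_v$.

Take $\alpha=2t^2$, so that $\tau_2=0$. For $x=ty$ and constant metrics $h$ on the $V_v$, integrating the curvature gives
$$M_\alpha(h)=t^2f(h)+\text{const}.\tag{5.2.1}$$

**Lemma 5.2.** *For small $t>0$ and all $\lambda$, the bundle $E_{ty}$ is stable and the extension is $2t^2$-stable.*

*Proof.* The sinks, the centre and the sources give a three-step filtration of $E_{ty}$. Its quotients are polystable of degree zero for $\omega(0)$. So the $\omega(0)$-degree of a subsheaf $F$ is an integer which is at most zero. The degree of $F$ along the first curve is bounded above. If the $\omega(0)$-degree is negative, the $\omega(t)$-degree is therefore less than $-1/2$ for small $t$, and both stability inequalities hold.

Otherwise the graded pieces of $F$ agree outside a finite set with $\bigoplus F_v\otimes L_v$, for subspaces $F_v\subset V_v$. For adjacent vertices $v\to w$, the sheaf $F$ splits the induced extension of $F_v\otimes L_v$ by $(V_w/F_w)\otimes L_w$ outside that set. The splitting extends by Hartogs' theorem. Since the classes $[\eta_a]$ are independent, $(F_v)$ is a subrepresentation of $y$.

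Put $\kappa=2r_1/r=(m+1)/(5m+3)$, so that $1/5<\kappa<1$. For a non-zero proper subrepresentation we must prove
$$\sum_v(n_v+\kappa)\dim F_v>0,\qquad\sum_vn_v\dim F_v+2\sum_{\text{sinks}}\dim(F_v\cap S_v)>0 .$$
Let $j=\dim F_c$. If $j=3$, the subrepresentation contains all the sinks and omits some source. Both sums vanish for the whole representation, and the sources contribute negatively, so both inequalities hold.

If $j<3$, it contains no source, since the $b_{ij}$ form a basis for each $i$. The case $j=0$ is then clear. For $j=1,2$ we have $\dim F_0\ge j$, $\dim F_i\ge3j$ and $e_0\in F_0$. Hence $\sum n_v\dim F_v\ge-2j/3$ and $\sum\dim F_v\ge5j$, and both inequalities follow. $\square$

### §5.3 Non-existence

**Theorem 5.3.** *There are a polarized abelian surface, a number $\alpha>0$, and an $\alpha$-stable extension with $E$ stable, for which (1.1) has no solution.*

*Proof. Step 1: reduction to finite dimensions.* Let $H_0$ now be the standard metric on $E_0=\bigoplus V_v\otimes L_v$, with Chern connection $A_0$. The holomorphic endomorphisms of $E_0$ form the space $\mathfrak g=\bigoplus\operatorname{End}V_v$. Fix $p>4$.

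Consider the equation $e^{s/2}m_\alpha(H_0e^s)e^{-s/2}=0$ on $(E_x,S)$, with $\alpha=2t^2$. By the implicit function theorem, for small $(x,t)$ its component orthogonal to $\mathfrak g$ has a unique small Hermitian solution $s=s(x,S,t)\in L^p_2$ orthogonal to $\mathfrak g$. This solution is smooth in the parameters and unitarily equivariant.

Since the $\eta_a$ are harmonic, $m_\alpha(H_0)=O(|x|^2+t^2)$, and the same bound holds for $s$. The $\mathfrak g$-component of the equation therefore has the form
$$\sum_a[x_a,x_a^*]-t^2\Big(\bigoplus_vn_v+2\pi_S\Big)=O\big((|x|+|t|)^3\big).\tag{5.3.1}$$
The function $\rho(x,S,t)=M_\alpha(H_0e^s)-M_\alpha(H_0)$ is smooth and invariant, and vanishes to fourth order at $(x,t)=0$. So Proposition 5.1 applies to
$$\psi^t(y,S)=t^{-2}\rho(ty,S,t).$$
For each small $t$, take the data $(y,S)$ which it provides.

For $g\in\mathbf G$ with $tg\cdot y$ small, pull back $H_0e^{s(tg\cdot y,gS,t)}$ by $g$ to a metric on $E_{ty}$. By (5.2.1), the value of $M_\alpha$ at this metric is $t^2(f+\psi^t)(g^*g)$, up to a constant. If the metric solves (1.1), then $g^*g$ is a critical point of $f+\psi^t$.

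*Step 2: solutions are close to $A_0$.* Suppose that the chosen extensions have solutions $H_j$ for a sequence $t_j\to0$. Write $x_j$ for the corresponding representations $t_jy$, and $A_j$ for the Chern connections. By the equation, $K_{H_j}\to0$ uniformly.

The bundle $E_{x_j}$ has a full flag whose quotients are among the $L_v$. By the Chern-Weil formula, its second fundamental forms tend to zero in $L^2$. Each induced metric on a quotient is then the standard one times $e^w$, with $\Delta w\to0$ in $L^1$, and hence $dw\to0$ in $L^1$. So $A_j\to A_0$ in $L^1$ in suitable unitary gauges.

By Uhlenbeck's compactness theorem ([DK, §4.4], [DW, §2]), a subsequence converges up to gauge, weakly in $L^p_{1,\mathrm{loc}}$, outside a finite set. At each point of that set a positive amount of Yang-Mills energy is lost. The $L^1$ convergence identifies the limit with $A_0$, since the gauge transformations relating the two limits subconverge to a parallel isometry. The Chern-Weil identity gives $\|F_{A_j}\|_{L^2}\to\|F_{A_0}\|_{L^2}$, so the finite set is empty. In Coulomb gauge, ellipticity now gives $A_j\to A_0$ in $L^p_1$.

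*Step 3: solutions come from Step 1.* Complex gauge transformations tending to $1$ in $L^p_2$ bring $\bar\partial_{A_j}$ to the form $\bar\partial_0+a_j$, with $\bar\partial_0^*a_j=0$ and $a_j\to0$ in $C^0$. We obtain isomorphisms $G_j:E_{x_j}\to(E_0,\bar\partial_0+a_j)$, which carry the $H_j$ to metrics tending to $H_0$ in $L^p_2$. Identifying $x_j$ with its harmonic form, we have
$$\bar\partial_0G_j+a_jG_j-G_jx_j=0 .$$

Write $G_j=g_j+G'_j$, with $g_j\in\mathfrak g$ and $G'_j\perp\mathfrak g$. The form $a_jg_j-g_jx_j$ is $\bar\partial_0^*$-closed. Pairing the equation with $\bar\partial_0G'_j$ therefore gives $\|\bar\partial_0G'_j\|_{L^2}\le o(1)\|G'_j\|_{L^2}$. So $G'_j=0$ for large $j$. Thus $g_j\in\mathbf G$ and $g_j\cdot x_j=a_j\to0$.

After multiplying $g_j$ by an element of $\mathbf G$ tending to $1$, the transported metric is $H_0e^s$ with $s$ small and orthogonal to $\mathfrak g$. By Step 1, $h_j=g_j^*g_j$ is a critical point of $f+\psi^{t_j}$, and (5.3.1) holds for $x=g_j\cdot x_j$ and the lines $g_jS$.

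Pair (5.3.1) with the endomorphism which equals $0$ at the sources, $1$ at the centre and $2$ at the sinks. The commutator term contributes $|x|^2$, so $|x|=O(t_j)$. Then (5.3.1) gives $|\mathbf m(h_j)|=O(t_j)$, which contradicts Proposition 5.1.

Hence there is no solution for any sufficiently small $t>0$. Take $t$ rational and apply Lemma 5.2. $\square$

*Remark.* This extension satisfies the hypothesis of Theorem 4.2, and $\alpha=2t^2$ is an interior point of its stability interval. It has approximate solutions at $\alpha$, and exact solutions at almost every nearby value of the parameter.
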